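# Attractors of quasi-quadratic maps: a short real proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lyubich's theorem that an $S$-unimodal map with a non-degenerate critical point has no wild attractor. Exponential decay of geometry is obtained along the way. Both follow from one inequality, valid for all combinatorics, which says that a certain quantity grows along the principal nest. The only analytic tools are the real Schwarz and Koebe lemmas. No a priori bounds, starting condition or complex extension is needed.

## §1. Introduction.

A map $f:[0,1]\to[0,1]$ is called *quasi-quadratic* if it is three times differentiable, has a single critical point $c\in(0,1)$, satisfies $f''(c)\ne0$, and has negative Schwarzian derivative away from $c$. We normalize it by $f(c)=1$, $f(1)=0$. Our purpose is to reprove Lyubich's answer [L1] to a question of Milnor [Mi].

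**Theorem on the Measure-Theoretic Attractor.** *For a quasi-quadratic map there is a unique set $A$ such that $\omega(x)=A$ for Lebesgue almost every $x$. This set is of exactly one of the following types:*

1. *a limit cycle;*
2. *a cycle of intervals;*
3. *a Feigenbaum-like attractor.*

Here a limit cycle is a periodic orbit which attracts an open set. A cycle of intervals consists of finitely many intervals with disjoint interiors, permuted cyclically by $f$. A Feigenbaum-like attractor is a Cantor set obtained by intersecting nested cycles of intervals of growing periods. An interval map is *topologically exact* if every subinterval is mapped onto the whole interval by some iterate.

We use two classical facts ([G], [BL]; see also [MS]), on which [L1] relies as well.

**(C1)** *Either the Theorem holds with $A$ of type 1 or 3, or $f$ has no limit cycle and has a cycle of intervals, of some period $p$, on each of which $f^p$ is topologically exact.*

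**(C2)** *If $f$ has no limit cycle, then $c\in\omega(x)$ for almost every $x$.*

In the second alternative of (C1), one interval of the cycle contains $c$ in its interior, and almost every orbit enters it by (C2). On this interval $f^p$ is, up to an affine change of variable, a normalized quasi-quadratic map. So the Theorem reduces to the following statement.

**Theorem A.** *If a quasi-quadratic map is topologically exact on $[0,1]$, then almost every orbit is dense in $[0,1]$.*

The main case is that of a recurrent critical point. Consider then the principal nest $I_0\supset I_1\supset\dots$ around $c$ (see §2). Let $T_1\supset T_2\supset\dots$ be those of its intervals which immediately follow a non-central return, and let $S_k$ be the interval of the nest next after $T_k$. The *Poincaré length* of the gap $\Gamma$ between intervals $J$ and $J'$ is $\log(1+|\Gamma|/|J|)+\log(1+|\Gamma|/|J'|)$.

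**Theorem B.** *Let $f$ be a topologically exact quasi-quadratic map with recurrent critical point. Then the scaling factors $\mu_k=|S_k|/|T_k|$ tend to $0$ exponentially fast. Moreover, there are $b,C>0$ with the following property. If $S_k\supset I_j\supset T_{k+1}$, then the gap between any two return domains of $I_j$ which do not lie on opposite sides of $c$ has Poincaré length at least $bk-C$.*

Let us describe the proof. A neighborhood of the critical value is carried diffeomorphically onto $T_k$ by the first entry map. Let $a_k$ be the least derivative of this branch, and let $D_k$ be the distance by which the neighborhood misses $c$ on its way. In §2 we show that the landing branches of the next stage extend over the $D_k$-neighborhood of $c$, however long the intervening cascade of central returns is.

In §3 the Schwarz Lemma turns this into the following inequalities for $E_k=a_kD_k$ and $\varepsilon_k=|T_{k+1}|/2D_k$:
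$$E_{k+1}\ge e^{-CD_k}(1+\varepsilon_k^2)E_k,\qquad \mu_{k+1}^2\le C\varepsilon_k,\qquad \mu_{k+1}^4\le C/E_{k+1}.$$
The factors $e^{-CD_k}$ are harmless. So either $E_k\to\infty$ or $\varepsilon_k\to0$, and in both cases $\mu_k\to0$.

In §4 we find the rate and complete Theorem B. In §5 we derive Theorem A from the relation $\mu_k\to0$ alone, so a reader interested only in attractors can skip §4.

**Remarks. 1.** The proof in [L1], completed in [L2], first derives decay of geometry from a starting condition (compare [JS]). It then verifies this condition by means of analytic limits, complex bounds and quasiconformal rigidity. Graczyk, Sands and Świątek [GSS] gave another proof of the decay, based on pseudo-analytic extensions.

The closest predecessor of this note is Shen's real proof of the decay [Sh]. It covers smooth maps of any critical order in $(1,2]$, a wider class than the one treated here. The idea of following the derivative along the critical orbit, multiplied by the distance of a close return, is taken from [Sh]; for the Fibonacci map compare [KN]. Our contribution is to measure this distance on the orbit of a whole interval. With this choice a single computation (Lemma 3.1) covers high, low and central returns, and the above dichotomy makes a priori bounds unnecessary.

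**2.** Nice intervals and Lemma 2.1 go back to Martens [Ma]. The comparison of escaping and returning sets in §5 is modelled on the last section of [L1], and the final density argument comes from [BL]. In our version no distortion has to be controlled along a cascade. Everything we need from these arguments is proved below.

**3.** The product $a_kD_k$ is scale invariant because the critical point is quadratic. This is what allows it to control $\mu_k$ in Lemma 3.3. For critical points of large order Theorem A is false [BKNS].

**Notation and conventions.** We write $c_i=f^i(c)$, and $|X|$ for Lebesgue measure. From now on intervals are open. The letter $C$ stands for positive constants which do not depend on the level and may change from line to line. The sign $\asymp$ means equality up to such a factor.

## §2. Pull-backs and the principal nest.

In §§2–4 the map $f$ is topologically exact and $c$ is recurrent. By exactness $c$ is not periodic.

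**Pull-backs.** Let $f^mx$ belong to an interval $\Delta$. The components $\Delta_i\ni f^ix$ of $f^{-(m-i)}\Delta$, $0\le i\le m$, form the *pull-back* of $\Delta$ along the orbit of $x$. We also call $\Delta_0$ a pull-back of *depth* $m$. The pull-back is *monotone* if $c\notin\Delta_i$ for $i<m$.

Every interval of a given length contains one of finitely many fixed intervals, whose iterates are non-degenerate and eventually equal $[0,1]$. Hence:

**(P1)** *All pull-backs of $\Delta$ are uniformly short, provided $\Delta$ is short enough.*

Recurrence of $c$ implies $f(0)\in(0,1)$. Continue $f$ slightly beyond $0$ and $1$ by its cubic Taylor polynomials. The Schwarzian stays negative, and $f^2$ maps the larger interval into $[0,1]$, so (P1) persists. Consequently, for a short interval $\Delta$ and an orbit in $[0,1]$, the endpoints of $\Delta_i$ are mapped to endpoints of $\Delta_{i+1}$. In particular, a monotone pull-back gives a diffeomorphism $f^m:\Delta_0\to\Delta$.

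**Coordinates.** Near $c$ we use the coordinate
$$\xi(x)=\operatorname{sign}(x-c)\sqrt{1-f(x)}.$$
By Taylor's formula, $\xi$ is $C^1$ and
$$\xi'(x)=\xi'(c)\,\bigl(1+O(x-c)\bigr).\tag{2-1}$$
Points, lengths and derivatives near $c$ will refer to this coordinate, which we again denote by $x$. Thus $c=0$ and $f(x)=f(-x)$. Near the critical value we use the affine coordinate $t$, equal to $1$ minus the original one, so that $f$ becomes $t=x^2$. We write
$$f^m(x)=h_m(x^2),$$
where $h_m$ is $f^{m-1}$ with its argument expressed in the coordinate $t$.

**Nice intervals.** A symmetric interval $T\ni c$ is *nice* if the orbit of $\partial T$ never enters $T$. Such intervals exist: periodic points are dense by exactness, and the point of a periodic orbit closest to $c$ bounds a nice interval. The definition gives at once:

**(P2)** *If two pull-backs of a nice interval meet, then the deeper one is contained in the other.*

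Let $m\ge0$ be the first time at which the orbit of $x$ is in $T$. By (P2) the corresponding pull-back of $T$ is monotone, and all points of its initial interval have entry time $m$. This interval is the *landing domain* of $x$. Distinct landing domains are disjoint.

The *return domains* of $T$ are the components in $T$ of the $f$-preimages of landing domains. The one containing $c$ is called *central*, and it is nice. The first return map sends each of the others diffeomorphically onto $T$.

Start with any nice interval $I_0$, and let $I_{n+1}$ be the central return domain of $I_n=(-r_n,r_n)$. This is the *principal nest*. Let $s_n$ be the first return time of $c$ to $I_n$. The level $n$ is *central* if $c_{s_n}\in I_{n+1}$, that is, if $s_{n+1}=s_n$.

By exactness, no iterate of $f$ maps a proper subinterval into itself. So $r_{n+1}<r_n$. There are also infinitely many non-central levels, since otherwise $\bigcap\overline{I_n}$ would be such a subinterval or a periodic critical point. Hence $s_n\to\infty$, and $r_n\to0$ by exactness again. Dropping finitely many levels, we assume that $I_0$ is as short as we need.

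**Lemma 2.1.** *A pull-back of $I_n$ of positive depth which meets $I_{n+1}$ is contained in $I_{n+1}$. Consequently, if $m$ is the first entry time of $x$ to $I_{n+1}$, the intervals of the pull-back of $I_n$ along $x,\dots,f^mx$ are disjoint from $I_{n+1}$ before time $m$. In particular, this pull-back is monotone.*

**Proof.** All points of $I_{n+1}$ have return time $s_n$. So a pull-back of positive depth meeting $I_{n+1}$ has depth at least $s_n$, and (P2) applies. ∎

**Cascades and clearance.** Fix $n$ such that the level $n-1$ is non-central, and let $l\ge n$ be the next non-central level. Set
$$T=I_n,\quad T^+=I_{l+1},\qquad Q=r_{n-1},\quad R=r_l,\quad r=r_{l+1}.$$
Thus $T=T_k$ and $T^+=T_{k+1}$ for some $k$. Objects attached to $T^+$ will carry a plus sign. We have
$$s:=s_n=\dots=s_l<s^+,\qquad c_s\in I_l\setminus I_{l+1}.$$

Let $V_1,\dots,V_s=T$ be the pull-back of $T$ along $c_1,\dots,c_s$. For $i<s$ the interval $V_i$ is a landing domain disjoint from $T$. By (P2) it lies in $I_{n-1}$ or is disjoint from it. The former happens for $i=s_{n-1}<s$. Define the *clearance* of $T$ by
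$$D=\min\{\operatorname{dist}(V_i,c):\ 0<i<s,\ V_i\subset I_{n-1}\}.$$
Then
$$r<R\le r_n\le D<Q.\tag{2-2}$$

**Lemma 2.2.** *Let $n\le j\le l$ and $x\in I_j\setminus I_{j+1}$. Suppose that $m\ge1$, $f^mx\in I_j$, and $f^ix\notin I_{j+1}$ for $0\le i<m$. Then $f^m$ maps some interval $J$, with $x\in J\subset I_j\setminus I_{j+1}$, diffeomorphically onto $(-D,Q)$ or $(-Q,D)$.*

**Proof.** For each $j$ it is enough to treat the first return to $I_j$. Indeed, if $m'<m$ is the preceding return time, then $f^{m'}$ is a composition of non-central return branches. It maps a subinterval of $I_j\setminus I_{j+1}$ containing $x$ diffeomorphically onto $I_j$. So the claim for $f^{m'}x$ implies the claim for $x$.

*The case $j=n$.* Let $P_0,\dots,P_m$ be the pull-back of $I_{n-1}$ along the orbit of $x$. By Lemma 2.1, $P_0\subset T$, the intervals $P_1,\dots,P_{m-1}$ are disjoint from $T$, and $f^{m-1}:P_1\to I_{n-1}$ is a diffeomorphism. If $P_0$ is disjoint from $I_{n+1}$, it is mapped diffeomorphically onto $(-Q,Q)$, and we are done.

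Otherwise $P_0\supset I_{n+1}$ by (P2), since $x\notin I_{n+1}$. Then $c_i\in P_i$ lies outside $T$ for $0<i<m$. Also $c_m\notin T$, or else $f(x)$ and $f(c)$ would lie in one landing domain and $x$ would be in $I_{n+1}$. Hence $m<s$ and $f^m(I_{n+1})\subset V_m\subset I_{n-1}$.

The return domain of $x$ is open and disjoint from $I_{n+1}$, so $x$ lies in a component of $P_0\setminus\overline{I_{n+1}}$. The map $f^m$ is a diffeomorphism on this component. It sends one endpoint to $\pm Q$ and the other into $\overline{V_m}$, hence outside $(-D,D)$. The image contains $f^mx\in(-D,D)$. Therefore it contains $(-D,Q)$ or $(-Q,D)$.

*From $j$ to $j+1\le l$.* The map $f^s$ sends each half of $I_{j+1}$ monotonically onto an interval joining $c_s\in I_{j+1}$ to an endpoint of $I_j$. The preimage of $I_{j+1}$ under this map is $I_{j+2}$. Let $x\in I_{j+1}\setminus I_{j+2}$ first return to $I_{j+1}$ at time $m$. Then $f^sx\in I_j\setminus I_{j+1}$, and the statement for $j$ applies to this point and the time $m-s$. The interval it provides lies in $I_j\setminus I_{j+1}$, so it avoids $c_s$. It therefore pulls back diffeomorphically under $f^s$ to an interval in $I_{j+1}\setminus I_{j+2}$ containing $x$. ∎

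**Lemma 2.3.** *The map $h_{s^+}$ sends some interval $\hat V$, with $0\in\hat V\subset(-\infty,r^2)$, diffeomorphically onto $(-D,D)$.*

**Proof.** Apply Lemma 2.2 with $j=l$, $x=c_s$ and $m=s^+-s$. We get a subinterval of $I_l$ containing $c_s$ which is mapped diffeomorphically onto $(-D,D)$. Pull it back by $h_s$, which maps an interval with right endpoint $r^2$ diffeomorphically onto $I_l$. ∎

## §3. Estimates of scaling factors.

**Analytic tools.** The Poincaré density of an interval $\Delta=(y_1,y_2)$ is
$$\rho_\Delta(y)=\frac1{y-y_1}+\frac1{y_2-y}.$$
A diffeomorphism with negative Schwarzian expands this density, and its inverse $\varphi$ has $|\varphi'|^{-1/2}$ concave (see [MS]). Taking (2-1) into account, we get the following two statements for short intervals $\Delta$ near $c$.

**Schwarz Lemma.** *If $h_m$ maps $V$ diffeomorphically onto $\Delta\ni c$, then*
$$|h_m'(t)|\,\rho_\Delta(h_m(t))\ge e^{-C|\Delta|}\rho_V(t),\qquad t\in V.$$

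**Koebe Principle.** *If $\varphi$ is a diffeomorphic inverse branch of $f^m$ or $h_m$ on $\Delta$, then $|\varphi'(y)|\ge C^{-1}|\varphi'(y')|$ for all $y\in\Delta$ and all $y'$ in the middle half of $\Delta$.*

Note that $y$ may be arbitrarily close to $\partial\Delta$. The reason is that a positive concave function, at any point of the middle half of an interval, is at least a quarter of its supremum.

Suppose that $f^m$ maps a subinterval of $I_l\setminus I_{l+1}$ diffeomorphically onto $\Delta\ni c$. In the coordinate $t$ this subinterval lies in $(r^2,R^2)$. So the Schwarz Lemma gives
$$|(f^m)'(x)|\,\rho_\Delta(f^mx)\ge e^{-C|\Delta|}\sigma(x),\qquad \sigma(x)=\frac{2|x|(R^2-r^2)}{(x^2-r^2)(R^2-x^2)}.\tag{3-1}$$
We need two lower bounds for $\sigma$:
$$\sigma(x)\ge\frac2{|x|}\cdot\frac{R+r}{R-r},\qquad\quad \sigma(x)\ge\frac{2}{|x|(1-x^2/R^2)}\ge\rho_{I_l}(x).\tag{3-2}$$
The first follows from the identity $(x^2-r^2)(R^2-x^2)=x^2(R-r)^2-(x^2-rR)^2$. The second is obtained by decreasing $r$ to $0$.

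**The main inequality.** Regard $V_1$ as an interval in the coordinate $t$, and set
$$a=\inf_{V_1}|h_s'|,\qquad E=aD,\qquad \varepsilon=\frac rD<1,\qquad K=\frac{1+\varepsilon}{1-\varepsilon}.$$
By Lemma 2.1, $h_s$ extends diffeomorphically over $I_{n-1}$, so $a>0$.

**Lemma 3.1.** *Let $W\subset I_l\setminus I_{l+1}$ be a landing domain of $T^+$ at distance $\alpha$ from $c$, and let $g:W\to T^+$ be its landing branch. Then*
$$\alpha\,|g'(x)|\ge e^{-CD}(1+\varepsilon^2)\,D,\qquad x\in W.$$

**Proof.** By symmetry let $W=(\alpha,\beta)$. By Lemma 2.2 we may apply (3-1) with $\Delta=(-D,D)$. Since $R\le D$, the first bound in (3-2) gives
$$\frac{D\,|g'(x)|}{D^2-g(x)^2}\ge e^{-CD}\,\frac Kx.\tag{3-3}$$
The integral of the left-hand side over $W$ equals $\log K$. As $(\log K)/K$ is bounded, it follows that
$$\log\frac\beta\alpha\le e^{CD}\,\frac{\log K}K\le\frac{\log K}K+CD.\tag{3-4}$$
By Bernoulli's inequality, $K^{1/K}\le 2-1/K=(1+3\varepsilon)/(1+\varepsilon)$. Now use (3-3) again, with $|g(x)|<\varepsilon D$ and $x<\beta$:
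$$\frac{\alpha|g'(x)|}{D}\ge e^{-CD}K(1-\varepsilon^2)\frac\alpha\beta\ge e^{-CD}\,\frac{(1+\varepsilon)^3}{1+3\varepsilon}.$$
Finally, $(1+\varepsilon)^3-(1+3\varepsilon)(1+\varepsilon^2)=2\varepsilon^2(1-\varepsilon)\ge0$. ∎

**Lemma 3.2.** $E^+\ge e^{-CD}(1+\varepsilon^2)E$.

**Proof.** For $0<i<s$ we have $V_i^+\subset V_i$, which is disjoint from $I_l$. On the other hand, $V_s^+\subset I_l$. So the clearance $D^+$ is attained at some $W=V_p^+\subset I_l\setminus I_{l+1}$ with $s\le p<s^+$. On $V_1^+\subset V_1$ we have
$$h_{s^+}=g\circ f^{p-s}\circ h_s,$$
where $g$ is the landing branch of $W$. Here $|h_s'|\ge a$, and Lemma 3.1 applies to $g$ with $\alpha=D^+$. It remains to show that $|(f^{p-s})'|\ge e^{-CD}$ on $V_s^+$.

We may assume $p>s$. The landing domains $\pm V_s^+$ have a different entry time from $W$, so they are disjoint from $W$. By the choice of $W$ they lie farther from $c$. Thus $y=f^{p-s}x$ satisfies $|y|\le|x|$ for all $x\in V_s^+$, and hence $\rho_{I_l}(y)\le\rho_{I_l}(x)$. By Lemma 2.2, estimate (3-1) applies to $f^{p-s}$ with $\Delta=I_l$. The second bound in (3-2) then gives
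$$|(f^{p-s})'(x)|\ge e^{-CD}\rho_{I_l}(x)/\rho_{I_l}(y)\ge e^{-CD}.\qquad∎$$

**Decay of the scaling factors.** From here on we measure the scaling factors in the coordinate $\xi$, which changes them by a bounded factor only. Thus $\mu^+=r_{l+2}/r$.

**Lemma 3.3.** $(\mu^+)^2\le C\varepsilon$ *and* $(\mu^+)^4\le C/E^+$.

**Proof.** The map $h_{s^+}$ sends $(0,r_{l+2}^2)\subset V_1^+$ diffeomorphically into $(-r,r)$.

On $(0,r_{l+2}^2)$ the Poincaré density of the interval $\hat V$ of Lemma 2.3 is at least $1/r^2$. The Poincaré length of $(-r,r)$ in $(-D,D)$ is $2\log K$. So the Schwarz Lemma gives $(\mu^+)^2\le C\log K$. Since $\mu^+<1$, the first estimate follows.

Next, $a^+r_{l+2}^2\le2r$ and $D^+<R\le D$. Hence
$$(\mu^+)^2\le\frac2{a^+r}=\frac{2D^+}{E^+r}\le\frac2{\varepsilon E^+}.$$
Multiplying this by the first estimate, we get the second. ∎

We now restore the index $k$, writing $D_k,Q_k,E_k,\varepsilon_k$ for the quantities attached to $T=T_k$.

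**Lemma 3.4.** $\mu_k\to0$.

**Proof.** By (2-2), $D_k$ decreases to $0$, and $D_{k+2}<Q_{k+2}\le|T_{k+1}|/2=\varepsilon_kD_k$. Let $C$ be the constant of Lemma 3.2. If $\varepsilon_k\le1/2$, then $D_k\le2(D_k-D_{k+2})$. If $\varepsilon_k>1/2$ and $k$ is large, then $CD_k\le\varepsilon_k^2/4$. As $\log(1+\varepsilon_k^2)\ge\varepsilon_k^2/2$, in both cases
$$\log E_{k+1}-\log E_k\ge\tfrac14\varepsilon_k^2-2C(D_k-D_{k+2}).$$
The series $\sum(D_k-D_{k+2})$ converges. So if $\sum\varepsilon_k^2=\infty$, then $E_k\to\infty$. Otherwise $\varepsilon_k\to0$. In either case Lemma 3.3 yields the claim. ∎

## §4. The rate of decay and the gaps.

We have not yet used the fact that the branches in Lemma 2.2 reach $\pm Q$ on one side. This gives the exponential rate.

**Lemma 4.1.** $\mu_k\le C(2/3)^{k/4}$.

**Proof.** We know that $\varepsilon_k\le\mu_k\to0$. Set $z_k=D_k/Q_k\in(0,1)$. Let $W$ and $g$ be as in the proof of Lemma 3.2, say $W=(\alpha,\beta)$. Then $\alpha=D_{k+1}=z_{k+1}R$, and $\beta/\alpha\to1$ by (3-4).

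Apply (3-1) with $\Delta=(-D,Q)$ or $(-Q,D)$. On $T^+$ we have $\rho_\Delta\le(1+z_k)/((1-\varepsilon_k)D_k)$. On $W$, by (3-2), we have $\sigma\ge2/(\beta(1-z_{k+1}^2))$. Therefore
$$\frac{\alpha|g'|}{D_k}\ge\frac{2-o(1)}{(1+z_k)(1-z_{k+1}^2)}.$$
The proof of Lemma 3.2 shows that the same lower bound holds for $E_{k+1}/E_k$. Since $(1+z)(1-z^2)\le32/27$ on $[0,1]$, we obtain
$$\frac{E_{k+1}}{1+z_{k+1}}\ge\Bigl(\frac{27}{16}-o(1)\Bigr)\frac{E_k}{1+z_k}.$$
Thus $E_k\ge C^{-1}(3/2)^k$, and Lemma 3.3 applies. ∎

**Lemma 4.2.** *Let $n<j\le l+1$. The pull-back of $T$ along any orbit up to its first entry to $I_j$ is monotone.*

**Proof.** For $j=n+1$ this is Lemma 2.1. To pass from $j\le l$ to $j+1$, let $x'$ be the first point of the orbit in $I_j$. If $x'\in I_{j+1}$, there is nothing to prove. Otherwise, by Lemma 2.2, $T$ pulls back monotonically to a subinterval of $I_j$ containing $x'$. The interval $I_j$ in turn pulls back monotonically to the beginning of the orbit. ∎

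**Proof of Theorem B.** It remains to estimate the gaps, and we may assume that $k$ is large. Let $J,J'$ be two return domains of $I_j$, where $n<j\le l+1$. By symmetry assume that both meet $\{x>0\}$. Let $W\ne W'$ be the landing domains of $I_j$ containing $f(J)$ and $f(J')$, with entry times $m\le m'$. By Lemma 4.2, $f^{m'}$ maps an interval $\hat W'\supset W'$ diffeomorphically onto $T$.

We claim that $\hat W'$ is disjoint from $W$. Both are pull-backs of $T$, and $\hat W'\not\subset W$. So if they met, we would have $W\subset\hat W'$ and $c\in f^m(\hat W')$. Monotonicity would force $m=m'$, and then $W=W'$, a contradiction.

Since $I_j\subset S_k$, the Koebe Principle now gives $\operatorname{dist}(W,W')\ge M|W'|$, with $M\asymp1/\mu_k$.

Write $J'\cap\{x>0\}=(x_1,x_2)$, so that $|W'|\ge x_2^2-x_1^2$. Let $\gamma$ be the length of the gap.

- If $J$ is closer to $c$ than $J'$, then $2x_1\gamma\ge M(x_2^2-x_1^2)$, so $\gamma\ge M(x_2-x_1)$.
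- If $J$ is farther, then $\gamma(2x_2+\gamma)\ge Mx_2(x_2-x_1)$. Considering $\gamma\le x_2$ and $\gamma>x_2$ separately, we get $\gamma\ge\sqrt{M/3}\,(x_2-x_1)$.

As $|J'|\le2(x_2-x_1)$, the Poincaré length of the gap is at least $\frac12\log(1/\mu_k)-C$. Lemma 4.1 finishes the proof. ∎

## §5. Absence of wild attractors.

Let $f$ be topologically exact. For an interval $U\subset[0,1]$ set
$$X=\{x\in[0,1]:\ f^ix\notin U\text{ for all }i\ge1\}.$$
This set is closed, forward invariant and symmetric near $c$. By exactness it has empty interior. Theorem A follows if we show that $|X|=0$ for every $U$ with rational endpoints.

Assume that $|X|>0$. By (C2) there is a density point $x_0$ of $X$ whose orbit accumulates at $c$. In particular, $c\in X$.

**The non-recurrent case.** Take a short interval $\Delta$ centered at $c$ which contains no $c_i$ with $i\ge1$. Since $1=c_1$ and $0=c_2$, every pull-back of $\Delta$ is mapped diffeomorphically onto $\Delta$. The orbit of $x_0$ visits the middle half $\Delta'$ of $\Delta$ infinitely often. By exactness, the corresponding pull-backs of $\Delta'$ shrink to $x_0$. Since $|\Delta'\setminus X|>0$, the Koebe Principle shows that a definite part of each of them lies outside $X$. This contradicts the choice of $x_0$.

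**Density estimates.** From now on $c$ is recurrent and $k$ is large, so that $\mu_k$ is small by Lemma 3.4. Call a return domain of $T_k$ *vacant* if it is disjoint from $X$. The central domain $S_k$ is not vacant.

Let $B_k$ be the union of the vacant domains. Let $Y_k$ be the set of points of $T_k$ whose orbits visit $B_k$ before $S_k$, time $0$ included. The set $Y_k$ is symmetric and disjoint from $X\cup S_k$. Put
$$\delta_k=|Y_k|/|T_k|<1.$$

**Lemma 5.1.** *For large $k$ we have $\delta_k>0$ and*
$$\frac{\delta_k}{1-\delta_k}\ge C^{-1}\frac{|B_k|}{|S_k|}.$$

**Proof.** Fix a point $w\in U$, $w\ne c$, whose orbit hits $c$. For large $k$ we have $w\notin T_k$. By exactness some orbit goes from $T_k$ to $w$. Let $x$ be its last point in $T_k$ before $w$, say $f^mx=w$. The $m$-th iterate of the return domain of $x$ lies in a pull-back of $T_k$ containing $w$. By (P1) it lies in $U$ if $k$ is large. So this domain is vacant, and $\delta_k>0$.

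Now let $\varphi:T_k\to T_k$ run over the identity and all compositions of inverse return branches whose domains are neither central nor vacant. By (C2) almost every orbit visits $B_k\cup S_k$. Looking at the first such visit, we see that the sets $\varphi(B_k)$ and $\varphi(S_k)$ partition $T_k$ up to a null set, and that the former make up $Y_k$. Since $S_k$ lies in the middle half of $T_k$, the Koebe Principle gives
$$|\varphi(B_k)|\ge C^{-1}\frac{|B_k|}{|S_k|}\,|\varphi(S_k)|.$$
Sum over $\varphi$. ∎

**Lemma 5.2.** *For large $k$,*
$$\frac{|B_{k+1}|}{|S_{k+1}|}\ge C^{-1}\frac{\delta_k}{\sqrt{\mu_k}}.$$

**Proof.** Write $T=T_k=(-\tau,\tau)$, $T^+=T_{k+1}=(-r,r)$ and $u=c_{s^+}\in T^+$. Then $r/\tau\le\mu_k$. By Lemma 2.3, $h_{s^+}$ has an inverse branch $\varphi$ on $T$ with $\varphi(u)=0$ and $\varphi<r^2$. Assume that $\varphi$ is increasing; the other case is symmetric. Then $\chi=\sqrt\varphi$ is an inverse branch of $f^{s^+}$ which maps $(u,\tau)$ into $T^+$. Set
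$$Z=\chi\bigl(Y_k\cap(0,\tau)\bigr).$$

Let $\lambda=\varphi'(0)$. By the Koebe Principle, $\varphi'\asymp\lambda$ on the middle half of $T$. Hence
$$|S_{k+1}|=2\chi(r)\le C\sqrt{\lambda r},\qquad \chi'(\tau/3)\asymp\sqrt{\lambda/\tau}.$$
The point $\tau/3$ lies in the middle half of $(u,\tau)$. Applying the Koebe Principle to $\chi$, we get $\chi'\ge C^{-1}\sqrt{\lambda/\tau}$ on the whole of $(u,\tau)$. Therefore $|Z|\ge C^{-1}\delta_k\sqrt{\lambda\tau}$. It remains to show that almost every $x\in Z$ belongs to $B_{k+1}$.

The pull-back $P_1,\dots,P_{s^+}$ of $T$ along $c_1,\dots,c_{s^+}$ is monotone. For $i<s^+$ the interval $P_i$ does not contain $c$, and it contains $c_i\notin T^+$. By (P2) it is disjoint from $T^+$. So $x$ does not return to $T^+$ before time $s^+$. At that time it is in $Y_k$. It then stays outside $S_k\supset T^+$ until it reaches a vacant domain $J$ of $T$, say at time $i$.

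By (C2), almost every such $x$ lies in a return domain $J^+$ of $T^+$, and we have just seen that its return time exceeds $i$. Hence $f^i(J^+)$ is contained in a pull-back of $T$ which meets $J$ and is at least as deep as $J$. By (P2), $f^i(J^+)\subset J$. Since $X$ is forward invariant, $J^+$ is vacant. ∎

**Concluding argument.** By Lemmas 5.1 and 5.2,
$$\frac{\delta_{k+1}}{1-\delta_{k+1}}\ge\frac{\delta_k}{C\sqrt{\mu_k}},$$
and $\mu_k\to0$. So for any $M>1$ and all large $k$ we have $\delta_{k+1}\ge M\delta_k/(1+M\delta_k)$. The map $\delta\mapsto M\delta/(1+M\delta)$ is increasing, and all its positive orbits converge to $1-1/M$. Since $\delta_k>0$ and $M$ is arbitrary, $\delta_k\to1$. Consequently
$$|X\cap T_k|/|T_k|\to0.$$

Finally, follow the orbit of $x_0$ until its first entry to $S_k$. By Lemma 2.1 we obtain a diffeomorphic inverse branch on $T_k$. It maps the middle half of $T_k$ onto an interval $L_k\ni x_0$, and $|L_k|\to0$ by (P1). The Koebe Principle and the forward invariance of $X$ give
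$$\frac{|X\cap L_k|}{|L_k|}\le C\,\frac{|X\cap T_k|}{|T_k|}\to0.$$
This is impossible, because $x_0$ is a density point of $X$. Theorem A, and with it the Theorem on the Measure-Theoretic Attractor, is proved. ∎
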